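# Local cohomology on the subexceptional series via Poincaré duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lőrincz and Weyman determined the 𝒟-module structure of all local cohomology modules supported in orbit closures of the four representations in the third row of the Freudenthal–Tits magic square. We give a short topological proof of their theorem. The quartic hypersurface is handled by three elementary monodromy computations. Its singular locus, which is the hard case, is handled by Poincaré duality on a compact model of the smooth locus.

## 1. The theorem

Let $G$ be the simply connected complex group of type $C_3$, $A_5$, $D_6$ or $E_7$, and put $m=1,2,4,8$ respectively. Let $X$ be, respectively, the space of primitive 3-forms on $\mathbb C^6$, the space $\bigwedge^3\mathbb C^6$, a half-spin representation, or the 56-dimensional representation. Put $n=\dim X=6m+8$ and $S=\mathbb C[X]$.

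The group $G\times\mathbb C^*$ has five orbits $O_0,\dots,O_4$. Their closures $Z_0\subset\dots\subset Z_4=X$ have codimensions $n,\ 3m+4,\ m+3,\ 1,\ 0$. Let $L_p$ be the simple $\mathcal D_X$-module attached to the trivial local system on $O_p$, and put $E=L_0$. For $m=1$ one has $\pi_1(O_2)=\mathbb Z/2$ [Ig]. In that case let $\varepsilon$ be the nontrivial rank one local system on $O_2$, and $L_2'$ the corresponding simple module.

Write $[A,B]$ for a non-split extension with submodule $A$ and quotient $B$.

**Theorem** (Lőrincz–Weyman [LW, Theorem 4.1]). *The nonzero local cohomology modules $H^j=H^j_{Z_p}(S)$, for $0\le p\le 3$, are exactly the following.*

| Support | $m=2,4,8$ | $m=1$ |
|---|---|---|
| $Z_0$ | $H^{6m+8}=E$ | $H^{14}=E$ |
| $Z_1$ | $H^{3m+4}=L_1,\quad H^{4m+5}=E,\quad H^{5m+5}=E$ | $H^7=[L_1,E]$ |
| $Z_2$ | $H^{m+3}=[L_2,L_1],\quad H^{2m+3}=L_1,\quad H^{3m+4}=E$ | $H^4=L_2,\quad H^7=E$ |
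| $Z_3$ | $H^1=[L_3,E]$ | $H^1=[L_3,L_2']$ |

### Previous work

The case $m=2$ is due to Lőrincz and Perlman [LP]. The proof in [LW] builds on theirs, and it is the only proof of the full theorem that I know. It has two stages.

1. The simple equivariant $\mathcal D$-modules and their quiver are determined. This uses the Bernstein–Sato polynomial of the quartic invariant, its holonomy diagram, characteristic cycles and the Fourier transform.
2. For $Z_2$, the quartic is desingularized by a jet bundle, whose symmetric powers are analysed by plethysm. The Borel–Weil–Bott algorithm is run for each root system, a direct limit is taken, and the cancellations in a spectral sequence are determined.

Recently Perlman [P] gave a uniform formula for a different family, the Schubert varieties in compact Hermitian symmetric spaces. It covers the cones over Severi varieties, which occur below as slices.

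### What is new

The theorem is not new, but the proofs for $Z_2$ and $Z_3$ are. They use neither stage above and no result of [LW] or [LP]. The only data that depend on the root system are the classical Betti numbers of two flag varieties. The main new step is the formula
$$H^n_{dR}\big(H^j_{Z_2}(S)\big)\cong H^{3m+4-j}(O_3)^*\qquad(j\ge m+3),$$
which replaces all the vector bundle computations. It shows that the copy of $E$ in degree $3m+4$ comes from the fundamental class of a compact model of $O_3$.

The quiver and character formulas of [LW] are separate results and are not reproved here.

Some ideas are borrowed. Detecting $E$ by top de Rham cohomology comes from [LSW] and [HP]. Cohomology of orbits is compared with local cohomology in [LR], where the latter is the known input. The higher modules for $Z_1$ are found from Betti numbers, as in [LW].

## 2. General tools

All cohomology has complex coefficients. We use the Riemann–Hilbert correspondence and basic facts on perverse sheaves [HTT, Di].

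### Local cohomology

Let $\iota:Z\hookrightarrow X$ be closed and irreducible of codimension $c$. The de Rham functor $DR$ sends $R\Gamma_Z(S)$ to $\iota_*\iota^!\mathbb C_X[n]$, and sends $H^j_Z(S)$ to its $j$-th perverse cohomology sheaf.

The groups $H^i_{dR}(M)=\mathbb H^{i-n}(X,DR\,M)$ vanish unless $0\le i\le n$. For $M=E$ the only nonzero one is $H^n_{dR}(E)=\mathbb C$. There is a hypercohomology spectral sequence
$$\mathsf E_2^{i,j}=H^i_{dR}\big(H^j_Z(S)\big)\ \Longrightarrow\ H^{i+j}(X,X\setminus Z).\tag{1}$$

We have $H^j_Z(S)=0$ for $j<c$. Hence $\Gamma_{Z'}H^c_Z(S)=H^c_{Z'}(S)=0$ for every closed $Z'\subsetneq Z$. So the intersection cohomology module $L_Z$ is the unique simple submodule of $H^c_Z(S)$. In particular, **the extensions in the theorem are automatically non-split.** It therefore suffices to find the composition factors of
$$M^c_Z=H^c_Z(S)/L_Z,\qquad M^j_Z=H^j_Z(S)\quad(j>c).$$
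These modules are supported on the singular locus of $Z$.

### Cones

The following lemma is known [GS, HP].

**Lemma 1.** *Let $V\subset\mathbb P^{r-1}$ be a smooth connected projective variety of dimension $d\geq1$ and codimension $c$, with Poincaré polynomial $P_V(t)$. Let $C\subset\mathbb C^r$ be its cone. Let $\sum p_kt^k$ be the part of $(1-t^2)P_V(t)$ of degree at most $d$. Then:*

- *$\dim H^{c+k}_{dR}(L_C)=p_k$ for all $k$;*
- *$M_C^{r-1-k}\cong L_{\{0\}}^{\oplus p_k}$ for $1\le k\le d$, and all other $M^j_C$ vanish.*

*Proof.* The Gysin sequence and hard Lefschetz give $\dim H^k(C\setminus0)=p_k$ for $k\le d$. By Deligne's truncation formula, these groups form the stalk cohomology of $IC_C[-d-1]$ at the vertex. As $C$ is a cone, they are also its global cohomology. This proves the first claim.

It also shows that the mapping cone of $\mathbb C_C[d+1]\to IC_C$ is $\bigoplus_{k=1}^d\mathbb C_0^{p_k}[d+1-k]$. Verdier duality gives a triangle
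$$IC_C\longrightarrow DR(R\Gamma_C\mathcal O)[c]\longrightarrow\bigoplus_{k=1}^d\mathbb C_0^{p_k}[k-d]\xrightarrow{+1}.$$
Take perverse cohomology and note that $c+d-k=r-1-k$. ∎

### Compact models

We use Matsushima's criterion: a homogeneous space of a reductive group is affine if and only if its stabilizers are reductive. The next lemma is also standard.

**Lemma 2.** *Let $H\subset G$ be reductive and put $d=\dim_{\mathbb C}G/H$. Suppose $G/H$ has a nonzero invariant holomorphic $d$-form $\omega$. Then $G/H$ is homotopy equivalent to a closed connected orientable manifold of real dimension $d$, and $[\omega]$ is a basis of $H^d(G/H)$.*

*Proof.* Choose maximal compact subgroups $K_H\subset K$ of $H\subset G$. The inclusions $K\subset G$ and $K_H\subset H$ are homotopy equivalences, hence so is $K/K_H\subset G/H$. The tangent spaces of $K/K_H$ are real forms of those of $G/H$. So $\omega$ restricts to a nonzero $K$-invariant top form on $K/K_H$, that is, to a nonzero constant multiple of a real volume form. ∎

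### Vanishing cycles

Let $f$ be an irreducible polynomial on $X$ and $Z=f^{-1}(0)$. Let $\Phi$ be the unipotent part of the perverse sheaf of vanishing cycles of $\mathbb C_X[n]$ along $f$, with monodromy $T$. It is Verdier self-dual and supported on the singular locus of $Z$. The stalk $\mathcal H^{k-n+1}(\Phi)_v$ is the generalized 1-eigenspace of the monodromy on $\widetilde H^k$ of the Milnor fibre at $v$ [Di, §4.2]. Moreover [Ma, Theorem 3.3],
$$DR(M^1_Z)\cong\operatorname{coker}(T-1:\Phi\to\Phi).\tag{2}$$

To recall why, let $\Psi$ denote the unipotent nearby cycles. Then $DR\,H^1_Z(S)=\Psi/\operatorname{var}(\Phi)$, and $IC_Z$ is the image in this quotient of $\ker(\operatorname{can})=\mathbb C_Z[n-1]$. Since $\operatorname{can}:\Psi\to\Phi$ is onto and $\operatorname{can}\circ\operatorname{var}=T-1$, we get (2).

## 3. The Freudenthal model

We recall the classical description of $X$; see [LM, §5] and [Kr, §3], whose normalizations differ slightly from ours.

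Let $J$ be the space of $3\times3$ Hermitian matrices over the complex composition algebra of dimension $m$, so $\dim J=3m+3$. Let $N$ be the determinant and $\langle\,,\rangle$ the trace form. Let $x^\#$ be the adjugate of $x$, which is the gradient of $N$, and put $x\times z=(x+z)^\#-x^\#-z^\#$. The set $\{x^\#=0\}$ is the cone over a smooth variety $\Sigma$ of dimension $2m$, the Severi variety.

We have $X=\mathbb C\oplus J\oplus J\oplus\mathbb C$, with $G$-invariant quartic
$$f(a,x,y,b)=(ab-\langle x,y\rangle)^2+4aN(y)+4bN(x)-4\langle x^\#,y^\#\rangle .$$
We need two classical facts.

**(A)** We have $Z_3=\{f=0\}$ and $Z_2=\{df=0\}$. The sets $O_1,O_2,O_3$ and $F=\{f=1\}$ are single $G$-orbits. The orbit $O_1$ contains $(1,0,0,0)$, and $Z_1$ is the cone over a flag variety $Y$ of dimension $3m+3$.

**(B)** The stabilizer in $G$ of the hyperplane $\{a=0\}$ is a parabolic subgroup $R\ltimes U$. Its unipotent radical $U\cong J$ acts by
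$$u_z(a,x,y,b)=\big(a,\ x+az,\ y+x\times z+az^\#,\ b+\langle y,z\rangle+\langle x,z^\#\rangle+aN(z)\big).$$
The Levi factor $R$ preserves the four summands. On the third summand it acts irreducibly, multiplies $N$ by a character $\nu$, and is transitive on $\{N\neq0\}$.

### A chart

By (B), the map $(a,z,y,b)\mapsto a\cdot u_z(1,0,y,b)$ is an isomorphism from $\mathbb C^*\times J\times(J\oplus\mathbb C)$ onto $\{a\ne0\}$. In these coordinates,
$$f=a^4\big(b^2+4N(y)\big),\qquad Z_2=\{b=0,\ y^\#=0\},\qquad Z_1=\{b=0,\ y=0\}.\tag{3}$$
The last equality holds because the right side lies in the irreducible variety $Z_1$ and has the same dimension.

The orbit $O_1$ is simply connected. Indeed, it is a $\mathbb C^*$-bundle over the simply connected variety $Y$. The loop in the fibre contracts inside the punctured plane $\{(a,se,0,0)\}\setminus0\subset O_1$, where $e=\operatorname{diag}(1,0,0)$.

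### Betti numbers

The flag varieties $Y$ have types $C_3/A_2$, $A_5/A_2A_2$, $D_6/A_5$, $E_7/E_6$. The varieties $\Sigma$ have types $A_2/A_1$, $A_2A_2/A_1A_1$, $A_5/A_1A_3$, $E_6/D_5$. Dividing the Poincaré polynomials of the Weyl groups [Hu, §§1.11, 3.15] gives:

| | $m=2,4,8$ | $m=1$ |
|---|---|---|
| $(1-t^2)P_Y$ | $(1+t^{m+2})(1+t^{2m+2})(1-t^{3m+4})$ | $(1+t^6)(1-t^8)$ |
| $(1-t^2)P_\Sigma$ | $(1+t^m+t^{2m})(1-t^{2m+2})$ | $1-t^6$ |

## 4. Support in $Z_0$ and $Z_1$

The row for $Z_0$ is the usual local cohomology at the origin. For $Z_1$, apply Lemma 1 to $Y$, with $r=6m+8$ and $d=3m+3$.

For $m=1$ we have $\sum p_kt^k=1+t^6$. So the only nonzero $M^j_{Z_1}$ is $M^7_{Z_1}=E$.

For even $m$ we have $\sum p_kt^k=1+t^{m+2}+t^{2m+2}$. So the only nonzero $M^j_{Z_1}$ are $M_{Z_1}^{5m+5}=E$ and $M_{Z_1}^{4m+5}=E$.

This proves the row for $Z_1$. Lemma 1 also gives
$$H^i_{dR}(L_1)=0\quad\text{for }i>5m+6\qquad(m\text{ even}).\tag{4}$$

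## 5. Support in $Z_3$

**Proposition 3.** *For the quartic $f$, the sheaf $\Phi$ is the skyscraper $\mathbb C_0$ if $m$ is even, and is $IC_{Z_2}(\varepsilon)$ if $m=1$.*

*Proof.* The sheaf $\Phi$ is $G$-equivariant and supported on $Z_2$. We examine its three orbits. Locally, the unit $a^4$ in (3) can be absorbed into $b$ and $y$.

*Along $O_2$.* Where $s=y_{11}\ne0$, the Schur complement formula gives $N(y)=s\,q(w)$. Here $w=(y_{ij}-y_{i1}y_{1j}/s)_{2\le i,j\le3}$, and $q(w)=\det w$ is a nondegenerate quadratic form in $m+2$ variables. So transversally to $O_2$, the function $f$ is the nondegenerate quadratic form
$$b^2+4s\,q(w)$$
in $m+3$ variables. Its Milnor fibre retracts to a sphere $S^{m+2}$. The monodromy is the antipodal map, of degree $(-1)^{m+3}$. Thus $\Phi|_{O_2}=0$ for even $m$.

For $m=1$ we get a rank one local system on $O_2$, placed in degree $-10=-\dim O_2$. As $s$ runs round the unit circle, the sphere is transported by $(b,w)\mapsto(b,s^{-1/2}w)$. It returns by $(b,w)\mapsto(b,-w)$, which has degree $(-1)^3=-1$. So $\Phi|_{O_2}=\varepsilon[10]$.

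*Along $O_1$.* The transversal Milnor fibre is $\{b^2+4N(y)=1\}$, with monodromy $(y,b)\mapsto(\zeta y,-b)$, where $\zeta^3=1$. The cube of the monodromy is $(y,b)\mapsto(y,-b)$. The quotient of the fibre by this involution is $J$, which is contractible. So no nonzero reduced cohomology class is invariant, and $\Phi|_{O_1}=0$.

*At the origin.* The Milnor fibre is $F$, and the monodromy $h$ is multiplication by $\sqrt{-1}$. By (A), $F$ is an affine $G$-orbit. Contracting the volume form of $X$ with the Euler vector field gives a nonzero invariant top form $\omega$ on $F$, and
$$h^*\omega=(\sqrt{-1})^{\,n}\omega=(-1)^m\omega .$$
By Lemma 2, $[\omega]$ is a basis of $H^{n-1}(F)$. Hence $\mathcal H^0(\Phi)_0$ is $\mathbb C$ for even $m$ and is $0$ for $m=1$.

For even $m$, the perverse sheaf $\Phi$ is therefore supported at the origin and equals $\mathbb C_0$. For $m=1$, it extends $\varepsilon[10]$ and satisfies the strict support condition on $O_1$ and $O_0$. By self-duality it satisfies the strict cosupport condition too, so it is $IC_{Z_2}(\varepsilon)$. ∎

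In both cases $\Phi$ is simple, so the nilpotent endomorphism $T-1$ is zero. By (2), $M^1_{Z_3}$ is $E$ for even $m$ and $L_2'$ for $m=1$. A hypersurface has no other local cohomology, so the row for $Z_3$ is proved.

We record one more consequence:
$$\widetilde H^k(F)^h=0\quad\text{for }k\le2m+2.\tag{5}$$
For even $m$ this is immediate from $\Phi=\mathbb C_0$. For $m=1$, the complement of $O_2$ in $Z_2$ has codimension 3. So $IC_{Z_2}(\varepsilon)[-10]$ agrees with the derived direct image of $\varepsilon$ in degrees at most 2. Since $O_2$ is a cone, $\widetilde H^k(F)^h=H^{k-3}(O_2,\varepsilon)$ for $k\le4$. Now $H^0(O_2,\varepsilon)=0$ because $\varepsilon$ is nontrivial, and $H^1(O_2,\varepsilon)=0$ because $\pi_1(O_2)$ is finite.

## 6. Support in $Z_2$

Put $c=m+3$ and $W=X\setminus Z_2$. The orbit $O_3$ is a smooth divisor in $W$ with complement $O_4$, so there is a Gysin sequence
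$$H^{k-1}(O_4)\to H^{k-2}(O_3)\to H^k(W)\to H^k(O_4).\tag{6}$$
We use it once in low degrees and once in high degrees. Poincaré duality links the two ranges.

**Proposition 4.** *The orbit $O_3$ is homotopy equivalent to a closed connected orientable manifold of real dimension $9m+9$. Moreover, $H^i(O_3)=0$ for $1\le i\le2m+1$.*

*Proof.* Let $v=(0,0,I,0)$, with $I$ the identity matrix. Then $f(v)=0$ and $df_v=4\,da$. So $v\in O_3$, and its stabilizer $G_v$ preserves the tangent hyperplane $\{a=0\}$. Since $u_zv=(0,0,I,\operatorname{tr}z)$, fact (B) gives
$$G_v=H\ltimes\{u_z:\operatorname{tr}z=0\},\qquad\text{where }H=R_v .$$
Thus $G/H\to O_3$ is a bundle with contractible fibres, hence a homotopy equivalence. The group $H$ is reductive because $R/H=\{N\ne0\}$ is affine.

As an $H$-module, the tangent space to $G/H$ at the base point is
$$\mathfrak g/\mathfrak r\oplus\mathfrak r/\mathfrak h\cong\mathfrak u\oplus\mathfrak u^*\oplus J,$$
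of dimension $9m+9$. The characters $\det_J$ and $\nu^{m+1}$ of the connected reductive group $R$ agree on its centre, which acts on $J$ by scalars. So they are equal. As $\nu|_H=1$, the group $H$ acts on the tangent space with determinant 1. Hence $G/H$ has an invariant volume form, and Lemma 2 proves the first claim.

Next, $O_4=(F\times\mathbb C^*)/\mu_4$, so $H^*(O_4)=H^*(F)^h\otimes H^*(\mathbb C^*)$. By (5), $H^k(O_4)=0$ for $2\le k\le2m+2$. Also $H^k(W)=0$ for $1\le k\le 2c-2=2m+4$, because $Z_2$ has codimension $c$. Now take $k=i+2$ in (6). ∎

We can now find the composition factors of $M^j=M^j_{Z_2}$ for all $j\ge c$.

**Step 1: away from the origin.** The modules $M^j$ are equivariant and supported on $Z_1$. Since $O_1$ is simply connected, their composition factors are copies of $L_1$ and $E$.

In the chart (3), $Z_2$ is the product of $\mathbb C^*\times J$ with the cone over $\Sigma$ in $J\oplus\mathbb C$, and $Z_1$ corresponds to the vertex. So Lemma 1, with $r=3m+4$ and $d=2m$, gives the multiplicity of $L_1$:

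- For even $m$, we have $\sum p_kt^k=1+t^m+t^{2m}$. So $L_1$ occurs once in $M^{2m+3}$, once in $M^{m+3}$, and nowhere else.
- For $m=1$, we have $\sum p_kt^k=1$. So $L_1$ does not occur.

By (4), every factor that occurs has $H^{n-1}_{dR}=0$, and only $E$ has $H^n_{dR}\ne0$. So $\dim H^n_{dR}$ is additive along a composition series of $M^j$, and
$$\text{the multiplicity of $E$ in $M^j$ is }\dim H^n_{dR}(M^j).\tag{7}$$

**Step 2: the last column of the spectral sequence.** Consider (1) for $Z=Z_2$. By Step 1 and (4), a nonzero term $\mathsf E_2^{i,j}$ with $i<n$ and $j>c$ requires $m$ even, $j=2m+3$ and $i\le5m+6$. Its total degree is then at most $7m+9=n+c-2$.

Fix $j\ge c$. It follows that $\mathsf E_2^{n,j}$ is the only possibly nonzero term of total degree $n+j$. No differential leaves it, since it lies in the last column. A differential entering it starts in a column less than $n$ and a row greater than $c$, in total degree at least $n+c-1$. Its source is therefore zero. Hence
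$$H^n_{dR}\big(H^j_{Z_2}(S)\big)\cong H^{n+j}(X,W)\cong H^{n+j-1}(W).$$

**Step 3: Poincaré duality.** The variety $O_4$ is affine of dimension $n$, so it has no cohomology above degree $n$. As $j\geq c\ge4$, sequence (6) gives $H^{n+j-1}(W)\cong H^{n+j-3}(O_3)$. Since $(9m+9)-(n+j-3)=3m+4-j$, Proposition 4 and Poincaré duality yield
$$H^n_{dR}\big(H^j_{Z_2}(S)\big)\cong H^{3m+4-j}(O_3)^* .$$

For $j\ge c$ we have $3m+4-j\le2m+1$. By Proposition 4, the right side is thus $\mathbb C$ for $j=3m+4$ and zero for every other $j\ge c$. In particular it is zero for $j=c$. Since $H^n_{dR}$ is right exact, $H^n_{dR}(M^c)=0$ as well. By (7), $E$ occurs once in $M^{3m+4}$ and in no other $M^j$.

Together with Step 1, this determines all the nonzero $M^j$. For even $m$ they are $M^{m+3}=M^{2m+3}=L_1$ and $M^{3m+4}=E$. For $m=1$ the only one is $M^7=E$. This proves the row for $Z_2$ and completes the proof of the theorem. ∎
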